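\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ep}{\varepsilon}

\title[Complexity via coprime orders]{The complexity of Brauer type semigroups\\ via coprime orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auinger's formulas for the Krohn--Rhodes complexity of the Brauer semigroup $\B_n$, the annular semigroup $\A_n$ and their partial versions are derived directly from the definition of complexity. The lower bounds come from chains of group elements in which consecutive orders are coprime, and each chain is verified by a single product of diagrams. The upper bounds come from an explicit wreath product with four factors. The method also settles the case left open by Auinger: the partial annular semigroup $P\A_{2n}$ has complexity $n$.
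\end{abstract}

\maketitle

\section{Introduction and Background}

By the theorem of Krohn and Rhodes \cite{KR}, every finite semigroup $S$ can be built from groups and aperiodic semigroups by wreath products and division. The \emph{complexity} $c(S)$ is the least number of groups that will do. Margolis, Rhodes and Schilling \cite{MRS} have given a proof that $c(S)$ is computable. Finding a formula for an infinite family is a separate task, carried out for instance for transformations \cite{Rh66}, binary relations \cite{Rh74} and triangular matrices \cite{Kam}. Auinger \cite{Au} treated the Brauer semigroups $\B_n$, the annular semigroups $\A_n$ and their partial versions, and proved that
\begin{align*}
c(\B_n)=c(P\B_n)&=\lfloor n/2\rfloor &&\text{for all $n\ge 1$},\\
c(\A_n)=c(P\A_n)&=(n-1)/2 &&\text{for odd $n$},\\
c(\A_n)&=n/2-1 &&\text{for even $n\ge 4$},
\end{align*}
while $c(\A_2)=1$. His lower bounds rest on the Rhodes--Tilson theory of type I and type II subsemigroups \cite{RT71,RT72}. To apply it, he needs idempotent generating sets for the singular parts of four families of diagram monoids and, in even degree, a further auxiliary subsemigroup. His upper bounds use the Depth Decomposition Theorem, the Ideal Theorem, the Allen--Rhodes equality $c(SeS)=c(eSe)$ and the description of $\mathbf A*\mathbf G$ as a Mal'cev product.

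We prove these formulas without any of the results just listed. The main observation is that the squares of the rotations of degrees $n,n-2,n-4,\dots$ have orders $n,n-2,n-4,\dots$ if $n$ is odd, and $\frac n2,\frac n2-1,\frac n2-2,\dots$ if $n$ is even. In both cases consecutive orders are coprime, and each element of the sequence arises from its predecessor by multiplication on both sides with an idempotent. A short argument shows that each non-trivial member of such a sequence costs one group. Thus no generating sets have to be found, and the even and odd lower bounds have the same proof.

Several ingredients have antecedents. Our criterion (Proposition \ref{lower}) can also be deduced from the Rhodes--Tilson bound. It describes a special kind of chain of essential dependencies in the sense of Rhodes \cite{wild}, a notion generalized by Derets and Nehaniv (see \cite[Section 2]{Neh}). What we add is the coprimality test and its direct proof, which uses a simple form of the idea of pointlike sets \cite{Hen}. The decomposition in Proposition \ref{upper} is an explicit instance of the classical technique of splitting a semigroup into a subsemigroup and an ideal \cite{KR}, combined with Rees matrix coordinates. The descent from degree $n$ to degree $n-2$, and the use of parity in $\A_4$, are taken from \cite{Au}.

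Section \ref{prelim} contains the definitions and the two general bounds. Section \ref{Brauer} applies them to the Brauer semigroups and Section \ref{annular} to the annular ones. The last subsection is not needed for the formulas above. It shows that $c(P\A_n)=n/2$ for even $n$, a value left undetermined in \cite{Au} already for $n=4$ and, to our knowledge, not found since.

All semigroups are finite and transformations act on the right. Our general reference is \cite{RS}.

\section{Preliminaries}\label{prelim}

\subsection{Brauer type semigroups}
Put $[n]=\{1,\dots,n\}$ and $[n]'=\{1',\dots,n'\}$. For $m,n\ge0$, an \emph{$(m,n)$-diagram} is a partition of $[m]\cup[n]'$ into blocks of size at most $2$. Blocks $\{i,j\}$, $\{i',j'\}$ and $\{i,j'\}$ are called \emph{inner}, \emph{outer} and \emph{through strings}. To multiply an $(l,m)$-diagram $\alpha$ by an $(m,n)$-diagram $\beta$, identify each point $i'$ of $\alpha$ with the point $i$ of $\beta$; two points of $[l]\cup[n]'$ form a string of $\alpha\beta$ if a path of strings joins them. This multiplication is associative. We identify a partial injection $\pi$ with the diagram whose strings are the sets $\{i,(i\pi)'\}$.

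A diagram is \emph{total} if it has no singleton blocks. It is \emph{annular} if its strings can be drawn disjointly in an annulus, with the unprimed points in counterclockwise order on the inner circle and the primed points likewise on the outer circle. Products preserve both properties. The $(n,n)$-diagrams form the monoid $P\B_n$. The total ones form $\B_n$, the annular ones form $P\A_n$, and $\A_n=\B_n\cap P\A_n$.

Disjoint through strings respect the cyclic order, so the permutations in $\A_n$ are the powers of $\zeta_n=(1\;2\;\cdots\;n)$. An inner string of $\alpha\in\A_n$ cuts a disc off the annulus, and the points on the boundary of this disc are matched among themselves. Hence, if $\alpha$ has an inner string, it has one joining two cyclic neighbours. Moreover, for even $n$ the ends of any inner string have opposite parity. The same holds for outer strings.

\begin{lemma}\label{factor}
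Let $\M_n$ be $P\B_n$ or $\A_n$, where $n\ge2$. Every $\alpha\in\M_n$ has one of the following forms:
\begin{enumerate}
\item $\alpha=\ep\pi$, with a partial identity $\ep\in\M_n$ and a permutation $\pi\in\M_n$;
\item $\alpha=\beta\delta$, with an $(n,n-2)$-diagram $\beta$ and an $(n-2,n)$-diagram $\delta$, both total and annular if $\M_n=\A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A diagram without inner and outer strings is a restriction of a permutation, and is itself a permutation if it is total. This gives (1). Otherwise we may assume by symmetry that $\alpha$ has an inner string; for $\A_n$ we choose one joining cyclic neighbours. Let $\beta$ consist of this string and of through strings joining the other points of $[n]$, in increasing order, to $1',\dots,(n-2)'$. Obtain $\delta$ from $\alpha$ by deleting the string and renumbering the unprimed points.
\end{proof}

For $r\ge3$ define an $(r,r-2)$-diagram $\lambda_r$ and an $(r-2,r)$-diagram $\rho_r$ by
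\begin{align*}
\lambda_r&=\bigl\{\{i,i'\}\mid i\le r-2\bigr\}\cup\bigl\{\{r-1,r\}\bigr\},\\
\rho_r&=\bigl\{\{i,i'\}\mid i\le r-3\bigr\}\cup\bigl\{\{r-2,r'\},\{(r-2)',(r-1)'\}\bigr\}.
\end{align*}
Both are total and annular, and $\rho_r\lambda_r$ is the identity of degree $r-2$.

\subsection{Krohn--Rhodes complexity}\label{KRC}
For $1\le j\le d$ let $T_j$ be a monoid of transformations of a finite set $X_j$. The \emph{wreath product} with \emph{levels} $T_1,\dots,T_d$ consists of the transformations $u$ of $Q=X_1\times\dots\times X_d$ with the following property: for each $j$, the $j$th coordinate of $(q_1,\dots,q_d)u$ is $q_ju_p$, where $u_p\in T_j$ depends only on $u$ and the prefix $p=(q_1,\dots,q_{j-1})$. The wreath product acts on the prefixes of each length, and $(uv)_p=u_pv_p$ whenever $u$ fixes $p$.

A \emph{decomposition} of $S$ is a homomorphism $\varphi$ onto $S$ from a subsemigroup $U$ of a wreath product in which each level is either aperiodic or a non-trivial group. The complexity $c(S)$ is the least number of group levels in a decomposition of $S$. We use only two formal properties of $c$ (see \cite[Chapter 4]{RS}): it does not increase on passing to subsemigroups and quotients, and the complexity of any wreath product is at most the sum of the complexities of its levels.

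Fix a decomposition of $S$, and an integer $\omega\ge2$ such that $u^\omega$ is idempotent for all $u\in U$. Write $u\equiv_j v$ if $u,v\in U$ act in the same way on $X_1\times\dots\times X_j$. This is a congruence on $U$. For $s,t\in S$ put
\[
s\sim_j t\quad\Longleftrightarrow\quad s=u\varphi\text{ and }t=v\varphi\text{ for some }u\equiv_j v.
\]
Then $\sim_0$ is the universal relation and $\sim_d$ is equality. The relation $\sim_j$ need not be transitive, but it is preserved by left and right multiplication. As usual, $e'\le e$ means $e'e=ee'=e'$ for idempotents $e,e'$.

\begin{lemma}\label{step}
Let $h$ belong to a subgroup of $S$ with identity $e$, and suppose that $h\sim_{j-1}e$.
\begin{enumerate}
\item If $T_j$ is aperiodic, then $h\sim_j e$.
\item If $T_j$ is a group, then $(e'h)^N\sim_j e'h^N$ for all idempotents $e'\le e$ and all $N\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
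In case (1) put $e'=e$. Choose preimages $x\equiv_{j-1}y$ of $h$ and $e$. Replacing them by $xy^{\omega-1}$ and $y^\omega$, we may assume that $y$ is idempotent. Let $v$ be any preimage of $e'$. Then $f=(vy)^\omega$ is an idempotent preimage of $e'$, and $fx\equiv_{j-1}fy=f$. Hence, for every $q\in Q$, both $f$ and $x$ fix the prefix $p$ of length $j-1$ of $qf$.

If $T_j$ is aperiodic, then $x_p^{\omega+1}=x_p^\omega$ for each such $p$. So $fx^{\omega+1}\equiv_j fx^\omega$, and applying $\varphi$ gives (1). If $T_j$ is a group, then each of the idempotents $f_p$ is its identity. So
\begin{equation}\label{cancel}
(fx)^N=f(fx)^N\equiv_j fx^N,
\end{equation}
and applying $\varphi$ gives (2).
\end{proof}

\begin{proposition}\label{lower}
Let $g_1,\dots,g_k\in S$ generate non-trivial groups with identities $e_1\ge\dots\ge e_k$. Suppose that, for each $i<k$, we have $g_{i+1}=e_{i+1}g_ie_{i+1}$ and the orders of $g_i$ and $g_{i+1}$ are coprime. Then $c(S)\ge k$.
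\end{proposition}

\begin{proof}
Suppose that some decomposition has fewer than $k$ group levels. We show by induction on $j$ that $g_i\sim_j e_i$, where $i-1$ is the number of group levels among $T_1,\dots,T_j$. For $j=d$ this gives the contradiction $g_i=e_i$.

The case $j=0$ is trivial, and Lemma \ref{step}(1) deals with aperiodic levels. Let $T_j$ be a group level and let $g_i\sim_{j-1}e_i$. By coprimality there is $N\ge1$ with $g_i^N=e_i$ and $g_{i+1}^N=g_{i+1}$. Lemma \ref{step}(2) yields
\[
g_{i+1}=(e_{i+1}g_i)^Ne_{i+1}\sim_j e_{i+1}g_i^Ne_{i+1}=e_{i+1}.\qedhere
\]
\end{proof}

For diagrams the criterion takes the following form.

\begin{corollary}\label{chain}
Let $\M$ stand for $\B$ or $\A$, and let $\theta_r\in\M_r$ be non-identity permutations for $r=n,n-2,\dots,n-2k+2$. Suppose that consecutive members $\theta_r,\theta_{r-2}$ have coprime orders and satisfy $\rho_r\theta_r\lambda_r=\theta_{r-2}$. Then $c(\M_n)\ge k$.
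\end{corollary}

\begin{proof}
Since $\rho_r\lambda_r=1$, the map $\alpha\mapsto\lambda_r\alpha\rho_r$ embeds the semigroup $\M_{r-2}$ in $\M_r$. It sends $1$ to $e=\lambda_r\rho_r$ and $\theta_{r-2}$ to $e\theta_re$. Composing these embeddings, we carry all the $\theta_r$ into $\M_n$, where they satisfy the hypotheses of Proposition \ref{lower}.
\end{proof}

We turn to the upper bound.

\begin{proposition}\label{upper}
If $\M$ stands for $P\B$ or $\A$, then $c(\M_n)\le c(\M_{n-2})+1$ for all $n\ge2$.
\end{proposition}

\begin{proof}
Let $G$ be the group of permutations in $\M_n$ and $E$ the semilattice of partial identities in $\M_n$; it is closed under conjugation by $G$. Let $L$ and $R$ be the sets of all $(n,n-2)$- and $(n-2,n)$-diagrams, taken total and annular in the case of $\A$. Fix a factorization of each $\alpha\in\M_n$ as in Lemma \ref{factor}, and define a transformation $\hat\alpha$ of $G\times(E\cup R)\times\M_{n-2}\times L$ by
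\[
(\sigma,\eta,\mu,\nu)\hat\alpha=
\begin{cases}
(\sigma\pi,\ \eta\cdot\sigma\ep\sigma^{-1},\ \mu,\ \nu)&\text{if }\alpha=\ep\pi,\\
(\sigma,\ \delta\sigma^{-1},\ \mu,\ \eta\sigma\beta)&\text{if }\alpha=\beta\delta,\ \eta\in E,\\
(\sigma,\ \delta\sigma^{-1},\ \mu\cdot\eta\sigma\beta,\ \nu)&\text{if }\alpha=\beta\delta,\ \eta\in R.
\end{cases}
\]
Let the \emph{value} of a state $(\sigma,\eta,\mu,\nu)$ be $\eta\sigma$ if $\eta\in E$, and $\nu\mu\eta\sigma$ if $\eta\in R$. Start from a state $(1,1,1,\nu_0)$, which has value $1$. As long as $\eta$ stays in $E$ we have $\mu=1$. Therefore, in each of the three cases, applying $\hat\alpha$ multiplies the value on the right by $\alpha$. It follows that $\hat\alpha_1\cdots\hat\alpha_t\mapsto\alpha_1\cdots\alpha_t$ is a well-defined homomorphism onto $\M_n$.

The maps $\hat\alpha$ lie in a wreath product with four levels. The first is $G$ and the third is $\M_{n-2}$, each acting on itself. The second consists of the constant maps and the right multiplications by elements of $E$. The fourth consists of the constant maps and the identity. All elements of the second and fourth levels are idempotent, so these levels are aperiodic, and the inequality follows.
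\end{proof}

\section{The Brauer semigroup $\B_n$}\label{Brauer}

The monoids $P\B_0$ and $P\B_1$ are aperiodic, so Proposition \ref{upper} gives $c(P\B_n)\le\lfloor n/2\rfloor$ for all $n$.

For even $r\ge2$ let $\pi_r=(1\;2\;4\;6\;\cdots\;r)\in\B_r$ be the cycle through $1$ and the even points. Its order is $r/2+1$. For $r\ge4$ we have
\[
\rho_r\pi_r\lambda_r=\pi_{r-2}.
\]
Indeed, $\rho_r\pi_r$ joins each $i\le r-3$ to $(i\pi_r)'$ and joins $r-2$ to $1'$, which are the strings of $\pi_{r-2}$. Its outer string $\{(r-1)',r'\}$ forms a closed loop with the inner string of $\lambda_r$.

Consecutive integers are coprime, so Corollary \ref{chain}, applied to $\pi_n,\dots,\pi_2$, gives $c(\B_n)\ge n/2$ for even $n$. Since $\B_n$ embeds in $\B_{n+1}$ and in $P\B_n$, we arrive at the first formula.

\begin{theorem}\label{thmB}
For every $n\ge1$ we have $c(\B_n)=c(P\B_n)=\lfloor n/2\rfloor$.
\end{theorem}

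\section{The annular semigroup $\A_n$}\label{annular}

For both parities the lower bound comes from the identity
\begin{equation}\label{rotation}
\rho_r\zeta_r^2\lambda_r=\zeta_{r-2}^2\qquad(r\ge5),
\end{equation}
illustrated in Figure \ref{fig}. To check it, note that $\rho_r\zeta_r^2$ joins each $i\le r-3$ to $(i+2)'$, joins $r-2$ to $2'$, and has the outer string $\{r',1'\}$. Multiplication by $\lambda_r$ changes only the through string starting at $r-3$, which continues from $r-1$ via $r$ to $1'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=-0.45cm]
\foreach \x in {0,6,8,10} \foreach \y in {1,...,4} \fill (\x,\y) circle (1.7pt);
\foreach \x in {2,4} \foreach \y in {1,...,6} \fill (\x,\y) circle (1.7pt);
\draw (0,1)--(2,1)--(4,3)--(6,3) (0,2)--(2,2)--(4,4)--(6,4)
      (0,4)--(2,6)--(4,2)--(6,2);
\draw[very thick] (0,3)--(2,3)--(4,5) .. controls (4.5,5) and (4.5,6) .. (4,6)
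      --(2,4) .. controls (1.5,4) and (1.5,5) .. (2,5)--(4,1)--(6,1);
\draw (8,1)--(10,3) (8,2)--(10,4) (8,4)--(10,2);
\draw[very thick] (8,3)--(10,1);
\node at (7,2.5) {$=$};
\node at (1,7.3) {$\rho_6$}; \node at (3,7.3) {$\zeta_6^2$};
\node at (5,7.3) {$\lambda_6$}; \node at (9,7.3) {$\zeta_4^2$};
\end{tikzpicture}
\caption{The rotation identity for $r=6$.}\label{fig}
\end{figure}

\subsection{Even degree}
For even $r$ the order of $\zeta_r^2$ is $r/2$. By \eqref{rotation}, Corollary \ref{chain} applies to $\zeta_n^2,\dots,\zeta_4^2$ and gives $c(\A_n)\ge n/2-1$ for even $n\ge4$. Proposition \ref{upper} reduces the opposite inequality to the case $n=4$.

\begin{lemma}\label{four}
The semigroup $\A_4$ has complexity at most $1$.
\end{lemma}

\begin{proof}
Call a diagram \emph{even} if $i\equiv j\pmod2$ for all its through strings $\{i,j'\}$. Let $K$ consist of $1$ and the even elements of $\A_4$ that are not permutations. A through string of a product is made of one through string from each factor and an even number of inner and outer strings, each of which changes parity. Hence $K$ is a submonoid. It is closed under conjugation by $\zeta_4$.

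If $\alpha\in\A_4$ has exactly two through strings, then they start at one odd and one even point, and they end likewise. So exactly one of $\alpha$ and $\alpha\zeta_4^{-1}$ is even. Thus $\A_4=K\langle\zeta_4\rangle$ is a quotient of the semidirect product $K\rtimes\langle\zeta_4\rangle$, which embeds in the wreath product with levels $\langle\zeta_4\rangle$ and $K$.

The same observation shows that an element of $K$ is determined by its inner and outer strings. Inner strings survive right multiplication and outer strings survive left multiplication, so all members of a subgroup have the same inner and outer strings. Therefore $K$ is aperiodic.
\end{proof}

As $\A_2=\B_2$, all even degrees are now settled.

\begin{theorem}\label{thmeven}
We have $c(\A_n)=n/2-1$ for every even $n\ge4$, and $c(\A_2)=1$.
\end{theorem}

The elements of $\A_n$ used for the lower bound are even. So the submonoid $\mathfrak{EA}_n$ of even diagrams also has complexity $n/2-1$, which recovers another result of \cite{Au}.

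\subsection{Odd degree}
For odd $r$ the order of $\zeta_r^2$ is $r$, which is coprime to $r-2$. Corollary \ref{chain}, applied to $\zeta_n^2,\dots,\zeta_3^2$, gives $c(\A_n)\ge(n-1)/2$ for odd $n\ge3$. The matching upper bound follows from Theorem \ref{thmB}, since $\A_n\subseteq P\A_n\subseteq P\B_n$.

\begin{theorem}\label{thmodd}
For every odd $n$ we have $c(\A_n)=c(P\A_n)=(n-1)/2$.
\end{theorem}

This completes the proof of Auinger's formulas.

\subsection{The partial annular semigroup $P\A_n$}
It remains to treat $P\A_n$ for even $n$. Here the rotations of degrees $r$ and $r-1$ together will control the rotation of degree $r-2$. Passing information from one cyclic group to another in this way is the mechanism of Rhodes's Tall Fork (see \cite{MR}). We need a small extension of Lemma \ref{step}(2).

\begin{lemma}\label{step2}
In the situation of Lemma \textup{\ref{step}(2)}, if $s\sim_j e'$, then $(e'sh)^N\sim_j e'h^N$.
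\end{lemma}

\begin{proof}
Choose preimages $z\equiv_j v$ of $s$ and $e'$, and use this $v$ in the proof of Lemma \ref{step}. Then $w=(vy)^{\omega-1}zy$ satisfies $w\equiv_j f$. By \eqref{cancel} we get $(wx)^N\equiv_j(fx)^N\equiv_j fx^N$. Since $(wx)\varphi=e'sh$, the claim follows.
\end{proof}

Fix a decomposition of $S=P\A_n$. For $r\le n$, regard $P\A_r$ as a subsemigroup of $S$ by adding singleton blocks, and write $1_r$ for its identity. The inverse of $\zeta_r$ is taken in $P\A_r$.

\begin{lemma}\label{fork}
Let $4\le r\le n$ and let $T_j$ be a group. If $\zeta_r\sim_{j-1}1_r$ and $\zeta_{r-1}\sim_{j-1}1_{r-1}$, then $\zeta_{r-2}\sim_j1_{r-2}$.
\end{lemma}

\begin{proof}
Let $\gamma\le1_r$ be the idempotent with the strings $\{r-1,r\}$, $\{(r-1)',r'\}$ and $\{i,i'\}$ for $i\le r-2$. Lemma \ref{step}(2) gives $(\gamma\zeta_r)^2\sim_j\gamma\zeta_r^2$. Multiplying on the right by $\zeta_r^{-1}$, we obtain
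\[
\gamma\zeta_r\gamma\sim_j\gamma\zeta_r.
\]
Both sides have the inner string $\{r-1,r\}$ and the through strings $\{i,(i+1)'\}$ for $i\le r-3$. The remaining strings are $\{r-2,1'\}$ and $\{(r-1)',r'\}$ on the left, and $\{r-2,(r-1)'\}$ and $\{r',1'\}$ on the right. Multiplication by $1_{r-2}$ on the left and by $1_{r-1}$ on the right removes the inner and outer strings and keeps the through strings. Hence $\zeta_{r-2}\sim_j1_{r-2}\zeta_{r-1}$, and so
\[
s:=\zeta_{r-2}\zeta_{r-1}^{-1}\sim_j1_{r-2}.
\]
Now Lemma \ref{step2}, with $h=\zeta_{r-1}$, $e'=1_{r-2}$ and $N=r-1$, yields
\[
\zeta_{r-2}=\zeta_{r-2}^{\,r-1}=(e'sh)^{r-1}\sim_j e'h^{r-1}=1_{r-2}.\qedhere
\]
\end{proof}

By induction on $j$, Lemmas \ref{step}(1) and \ref{fork} show the following: if there are $i$ group levels among $T_1,\dots,T_j$, then $\zeta_r\sim_j1_r$ whenever $2\le r\le n-2i$. A decomposition with fewer than $\lfloor n/2\rfloor$ group levels would therefore force $\zeta_2\sim_d1_2$, that is, $\zeta_2=1_2$, which is false. Theorem \ref{thmB} supplies the upper bound, and we obtain our last result.

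\begin{theorem}
For every $n\ge1$ we have $c(P\A_n)=\lfloor n/2\rfloor$. In particular, $c(P\A_n)=c(\A_n)+1$ for every even $n\ge4$.
\end{theorem}

\end{document}
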